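\documentclass[11pt,twoside]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ez}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Sharp conditions for Lipschitz continuity of solutions\\
of Poisson equations in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
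\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.} Let $(X,d,\mu)$ be a proper Dirichlet metric measure
space whose heat kernel measures satisfy a Poincar\'e inequality with constant
$2t(1+\omega(\sqrt t))$, where $\omega$ is a Dini modulus. Neither doubling nor a
Poincar\'e inequality on balls is assumed, and the curvature need not be bounded
from below. It is shown that solutions of $\Delta u=f$ are locally Lipschitz for
locally bounded $f$. For $1\le Q<\infty$, they are locally Lipschitz for all $f$ in
the Lorentz space $L^{Q,1}_\loc$ if and only if $\mu(B(x,r))\ge cr^Q$ locally
uniformly. Every modulus that is not Dini admits an Ahlfors regular
counterexample. This follows from an asymptotically sharp Poincar\'e inequality for the
heat kernels of divergence form operators with uniformly continuous coefficients.

\smallskip
\noindent{\it Key words and phrases.} Lipschitz regularity; Poisson equation; heat
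kernel; Dini condition; Lorentz space.
\end{minipage}
\end{center}

\section{Introduction}

Let $X$ be a connected, locally compact, separable metrizable space and $\mu$ a
Radon measure with full support. Let $(\cE,\cF)$ be a strongly local regular
Dirichlet form on $L^2(X,\mu)$ with a carr\'e du champ, which we write as
$Du\cdot Dv$, so that
$$\cE(u,v)=\int_X Du\cdot Dv\,d\mu,\qquad |Du|^2=Du\cdot Du.$$
Its generator is denoted by $A$ and its semigroup by $\{T_t\}_{t>0}$. We call
$(X,d,\mu,\cE)$ a \emph{proper Dirichlet metric measure space} if the following two
conditions hold. First,
$$d(x,y)=\sup\{g(x)-g(y):\ g\in\cF_\loc(X)\cap C(X),\ |Dg|\le1\}$$
is a finite metric which induces the topology of $X$ and has compact closed balls.
Second, every $g\in\cF$ with $|Dg|\in L^\infty$ has a continuous version; this is the
\emph{Sobolev-to-Lipschitz property}. A complete doubling space with a
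$2$-Poincar\'e inequality and a Cheeger derivative $D$ \cite{ch} is of this kind,
with $\cF=N^{1,2}(X)$ and with $d$ bi-Lipschitz equivalent to the given metric.

Let $\Omega\subseteq X$ be open and $f\in L^1_\loc(\Omega)$. We say that
$u\in\cF_\loc(\Omega)$ solves $\Delta u=f$ in $\Omega$ if
$$-\int_\Omega Du\cdot D\phi\,d\mu=\int_\Omega f\phi\,d\mu$$
for all bounded $\phi\in\cF$ with compact support in $\Omega$. Continuity statements
always refer to a suitable version of $u$. Jiang \cite{ji1} proved the following
theorem, after Koskela, Rajala and Shanmugalingam \cite{krs} had treated $f=0$.

\begin{thm}[\cite{ji1}]\label{t0}
Let $X$ be a proper, pathwise connected, Ahlfors $Q$-regular space, $Q\ge1$, with a
$2$-Poincar\'e inequality and a Cheeger derivative $D$. Assume that for some
$C,t_0>0$, all $0<t<t_0$ and all $g\in\cF$,
\begin{equation}\label{1.1}
T_t(g^2)-(T_tg)^2\le(2t+Ct^2)\,T_t(|Dg|^2)\quad\text{a.e.}
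\end{equation}
Then solutions of $\Delta u=f$ with $f\in L^p$, $p>Q$, are locally Lipschitz.
\end{thm}

Inequality \eqref{1.1} expresses a lower bound for the Bakry--\'Emery curvature; see
\cite{bak}. Under the same assumptions with $Q>1$, exponential integrability of
$|Du|$ for $f\in L^Q$ was obtained in \cite{ji2}. Ahlfors regularity was relaxed to
doubling conditions by Jiang \cite{ji3} for bounded $f$ and by Kell \cite{ke} for
$p>Q$. On doubling spaces with a Poincar\'e inequality, Coulhon, Jiang, Koskela and
Sikora \cite{cjks} showed that gradient estimates for harmonic functions, for
$T_t$ and for the heat kernel are equivalent. Baudoin and Yang \cite{by} recently
derived the Poincar\'e inequality and Gaussian gradient bounds from doubling and the
estimate $\|DT_tg\|_\infty\le Ct^{-1/2}\|g\|_\infty$. All these results assume that
$\mu$ is at least locally doubling.

We determine how far the hypotheses of Theorem \ref{t0} can be weakened. A
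\emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if
$\int_0^1\omega(r)\,dr/r<\infty$. In place of \eqref{1.1} we assume that for some
$t_0>0$, all $0<t\le t_0$ and all $g\in\cF$,
\begin{equation}\label{1.2}
T_t(g^2)-(T_tg)^2\le 2t\big(1+\omega(\sqrt t)\big)\,T_t(|Dg|^2)\quad\text{a.e.}
\end{equation}
With $f^*$ the decreasing rearrangement of $|f|$, the Lorentz space $L^{Q,1}$ has the
norm $\|f\|_{L^{Q,1}}=\int_0^\infty s^{1/Q-1}f^*(s)\,ds$. Thus $L^{1,1}=L^1$, and
$L^p_\loc\subset L^{Q,1}_\loc$ for every $p>Q$.

\begin{thm}\label{t1}
Let $(X,d,\mu,\cE)$ be a proper Dirichlet metric measure space which satisfies
\eqref{1.2} with a Dini modulus $\omega$, and let $\Omega\subseteq X$ be open.
\begin{enumerate}
\item[\rm(i)] Every solution of $\Delta u=f$ in $\Omega$ with
$f\in L^\infty_\loc(\Omega)$ is locally Lipschitz in $\Omega$.
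\item[\rm(ii)] For each $Q\in[1,\infty)$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] For every compact $K\subset\Omega$ there is $c>0$ such that
$\mu(B(x,r))\ge cr^Q$ for all $x\in K$ and $0<r\le1$.
\item[\rm(b)] Every solution of $\Delta u=f$ in $\Omega$ with
$f\in L^{Q,1}_\loc(\Omega)$ is locally Lipschitz in $\Omega$.
\end{enumerate}
\end{enumerate}
\end{thm}

So the Poincar\'e inequality on balls and the upper volume bound are not needed, and
the lower volume bound is exactly what is needed. The space $L^{Q,1}$ is the optimal
one already in $\rn$ (Stein \cite{st}, Cianchi \cite{ci}); see Remark \ref{r4.1}.
When $\mu$ is doubling, $Q>1$ and \eqref{1.1} holds, the implication from (a) to (b)
can also be deduced from the kernel bounds in \cite{cjks,by}. The main points of
Theorem \ref{t1} are the weaker condition \eqref{1.2}, the absence of doubling, and
the converse.

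Unlike \eqref{1.1}, condition \eqref{1.2} requires no differentiability of the
coefficients.

\begin{thm}\label{t2}
Let $a$ be a symmetric matrix field on $\rn$ with $\lambda^{-1}I\le a\le\lambda I$ and
$\|a(x)-a(y)\|\le\omega(|x-y|)$, where $\omega$ is any modulus. Let $T_t$ be generated
by $\dv(a\nabla)$. There are $C,\eta_0>0$, depending only on $n$ and $\lambda$, such that
$$T_t(g^2)-(T_tg)^2\le2t\big(1+C\omega(\sqrt t)\big)\,T_t(a\nabla g\cdot\nabla g)$$
on $\rn$ whenever $g\in W^{1,2}(\rn)$ and $\omega(\sqrt t)\le\eta_0$.
\end{thm}

Hence Theorem \ref{t1} covers at once spaces with a lower curvature bound and
equations with Dini continuous coefficients. Theorem \ref{t2} also shows that the
Dini condition cannot be weakened, even for harmonic functions on Ahlfors regular
spaces with a Poincar\'e inequality.

\begin{thm}\label{t3}
Let $n\ge2$ and let $\omega$ be a modulus which is not Dini. There is a continuous
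symmetric matrix field $a$ with $\frac12I\le a\le2I$ such that the form
$\int_\rn a\nabla u\cdot\nabla v\,dx$ satisfies \eqref{1.2} for all $t>0$ and has a
harmonic function on $\rn$ which is not locally Lipschitz.
\end{thm}

As in \cite{ji1,krs}, we start from a monotonicity argument in the spirit of
Caffarelli and Kenig \cite{ck}. We apply it to the heat flow, and obtain
$|DT_tg|^2\le\kappa T_t(|Dg|^2)$ with a constant $\kappa\ge1$. The difficulty is then to
bound the heat kernel. Under a lower curvature bound this can be done with the
dimension-free Harnack inequality \cite{li,ta}, but that rests on a first-power
gradient estimate which we do not have. We use the squared estimate to prove an
inequality of HWI type, following the semigroup approach of Bobkov, Gentil and Ledoux
\cite{bgl} to the inequality of Otto and Villani \cite{ov}; see Stefani \cite{ste} for
related consequences of the squared estimate. This bounds the heat kernel on compact
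sets by $e^{o(1/t)}$. The use of such a bound to get off-diagonal decay goes back to
Bendikov and Saloff-Coste \cite{bs}.

Section 2 contains the gradient estimates and the construction of cut-off functions.
Theorem \ref{t1} is proved in Section 3. In Section 4 we prove Theorems \ref{t2} and
\ref{t3}, and show that in the setting of Theorem \ref{t0} with $Q>1$ every point is a
Lebesgue point of $|Du|$.

The letters $C,c$ stand for positive constants whose values may change between
occurrences. We write $\|\cdot\|_p$ for the norm of $L^p(X,\mu)$,
$\cE(g)=\cE(g,g)$, $\|g\|_\cF^2=\|g\|_2^2+\cE(g)$, and $kB=B(x,kr)$ for an open ball
$B=B(x,r)$. Inequalities between measurable functions hold almost everywhere.

\section{Preliminaries}

In this section and the next, the assumptions of Theorem \ref{t1} are in force. We
may suppose that $t_0\le1$.

\subsection{Dirichlet forms and the intrinsic metric}

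We use freely the Leibniz and chain rules, and the fact that $|Dg|=0$ almost
everywhere on each level set of $g$; see \cite{fot}. We also need the following
standard facts, collected in \cite[Section 2.2]{by}; see also \cite{kz}. The space
$(X,d)$ is geodesic. An $L$-Lipschitz function $g$ belongs to $\cF_\loc$ and satisfies
$|Dg|\le L$, and bounded Lipschitz functions multiply $\cF$ into itself. If $g\in\cF$
and $k$ are continuous and $|Dg|\le k$ almost everywhere, then
\begin{equation}\label{2.1}
\Lip g(x):=\limsup_{y\to x}\frac{|g(y)-g(x)|}{d(x,y)}\le k(x)\quad\text{for every }x\in X.
\end{equation}
By the Sobolev-to-Lipschitz property, each $g\in\cF$ with bounded gradient is
$\|Dg\|_\infty$-Lipschitz. Since $\mu$ has full support, an $L^2$-convergent sequence
of uniformly Lipschitz functions converges uniformly on compact sets.

\subsection{Gradient estimates and cut-off functions}

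Set
$$\kappa(t)=\big(1+\omega(\sqrt t)\big)\exp\Big(\int_0^t\frac{\omega(\sqrt s)}s\,ds\Big),
\qquad\kappa=\kappa(t_0).$$
The Dini condition gives $\kappa<\infty$ and $\kappa(t)\to1$ as $t\to0$.

\begin{prop}\label{p2.1}
We have $T_t1=1$ for all $t>0$. Moreover, for $0<t\le t_0$,
\begin{align}
|DT_tg|^2&\le\kappa(t)\,T_t(|Dg|^2),&&g\in\cF,\label{2.2}\\
|DT_tg|^2&\le\frac{\kappa(t)}{2t}\,T_t(g^2),&&g\in L^2.\label{2.3}
\end{align}
\end{prop}

\begin{proof}
Apply \eqref{1.2} to $\min\{1,(2-d(x_0,\cdot)/j)_+\}$ and let $j\to\infty$. This gives
$T_t1\le(T_t1)^2$, so $T_t1$ takes only the values $0$ and $1$. If $T_t1=0$ on a set $E$
of finite measure, then $\|T_{t/2}\one_E\|_2^2=\int_ET_t\one_E\,d\mu=0$. As $T_{t/2}$ is
injective, $\mu(E)=0$. Hence $T_t1=1$ for $t\le t_0$, and so for all $t$.

Let $g\in L^2\cap L^\infty$ and $0\le\phi\in L^1\cap L^\infty$. For $0\le s\le t$ put
$g_s=T_{t-s}g$ and
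$$J(s)=\int_X\big[T_s(g_s^2)-(T_sg_s)^2\big]\phi\,d\mu
=\int_Xg_s^2\,T_s\phi\,d\mu-\int_X(T_tg)^2\phi\,d\mu.$$
Then $J$ is continuous and nonnegative, $J(0)=0$, and on $(0,t)$
$$J'(s)=-\cE(g_s^2,T_s\phi)+2\cE(g_s,g_sT_s\phi)=2\int_XT_s(|Dg_s|^2)\phi\,d\mu.$$
In particular, $J(s)/s\to2\int_X|DT_tg|^2\phi\,d\mu$ as $s\to0$. Inequality \eqref{1.2},
applied to $g_s$ at time $s$, gives $J(s)\le s(1+\omega(\sqrt s))J'(s)$. Hence
$$\Big(\frac{J(s)}s\Big)'\ge-\frac{\omega(\sqrt s)}s\cdot\frac{J(s)}s.$$
We integrate over $(0,t)$. Since $\phi$ is arbitrary, we obtain
$$2t\,|DT_tg|^2\le\exp\Big(\int_0^t\frac{\omega(\sqrt s)}s\,ds\Big)
\big[T_t(g^2)-(T_tg)^2\big].$$
This extends to $g\in L^2$ by density. It implies \eqref{2.3}, and together with
\eqref{1.2} it implies \eqref{2.2}.
\end{proof}

The next construction follows Ambrosio, Mondino and Savar\'e \cite{ams}.

\begin{lem}\label{l2.1}
Let $K\subset U$, with $K$ compact and $U$ open. There is $\chi\in D(A)$ with compact
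support in $U$ such that $0\le\chi\le1$, $\chi=1$ on $K$, and
$|D\chi|,\,A\chi\in L^\infty$.
\end{lem}

\begin{proof}
We may assume that $U$ is bounded. Take a Lipschitz function $\phi$ with compact
support in $U$ and $\phi=1$ on $K$, and let $\phi_\ez=\ez^{-1}\int_0^\ez T_s\phi\,ds$.
Then $A\phi_\ez=(T_\ez\phi-\phi)/\ez$ is bounded. By \eqref{2.2} the functions
$\phi_\ez$ are uniformly Lipschitz, so we can fix $\ez$ with $|\phi_\ez-\phi|<1/4$ on
$\overline U$. Let $\theta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on
$(-\infty,1/4]$ and to $1$ on $[3/4,\infty)$. Then $\theta(\phi_\ez)\in D(A)$, and
$A\theta(\phi_\ez)=\theta'(\phi_\ez)A\phi_\ez+\theta''(\phi_\ez)|D\phi_\ez|^2$ is bounded.
Since $\theta(\phi_\ez)$ vanishes on $\overline U\setminus\supp\phi$, locality shows that
$\chi=\one_U\theta(\phi_\ez)$ has the required properties.
\end{proof}

\begin{lem}\label{l2.2}
Let $E,F$ be disjoint closed sets, one of them compact. There is $c>0$ such that
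$T_t\one_E\le2e^{-c/t}$ on $F$ for all $t>0$.
\end{lem}

\begin{proof}
By Lemma \ref{l2.1} there is $\psi$, of the form $\chi$ or $1-\chi$, with $\psi=1$ on
$E$ and $\psi=0$ on $F$. Let $\Lambda\ge1$ bound $|A\chi|$ and $|D\chi|^2$. For
$\beta>0$ the function $e^{\beta\psi}$ is a constant plus some $h\in D(A)$, and
$Ah\le\Lambda(\beta+\beta^2)e^{\beta\psi}$. Since $T_t1=1$, Gronwall's lemma gives
$T_te^{\beta\psi}\le e^{\Lambda(\beta+\beta^2)t}e^{\beta\psi}$. Thus
$T_t\one_E\le e^{-\beta+\Lambda(\beta+\beta^2)t}$ on $F$. Take $\beta=1/(2\Lambda t)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

We first state three estimates for the heat flow of compactly supported data, then
deduce the theorem, and finally prove the estimates.

Let $K$ be a nonempty compact set and $\delta>0$. Put $\varrho=\dist(\cdot,K)$,
$U=\{\varrho<4\delta\}$, and
$$v(h)=\inf_{x\in U}\mu(B(x,h)),\qquad
M(t)=e\inf_{h>0}\Big(1+\frac1{v(h)}\Big)\exp\Big(\frac{4\kappa^2h^2}t\Big).$$
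The function $M$ is nonincreasing and $M\ge e$. Since $\overline U$ is compact,
$v(h)>0$ for every $h>0$, and therefore
\begin{equation}\label{3.1}
\lim_{t\to0}t\log M(t)=0.
\end{equation}
If $v(h)\ge ch^Q$ for $h\le1$, the choice $h=\sqrt t$ gives
\begin{equation}\label{3.2}
M(t)\le Ct^{-Q/2},\qquad0<t\le1.
\end{equation}
Let $S_t$ be the heat semigroup of $U$ with Dirichlet boundary conditions, extended
by zero outside $U$. Recall that $0\le S_tg\le T_tg$ for $g\ge0$.

\begin{prop}\label{p3.1}
For $0<t\le t_0$ we have $\|S_t\|_{L^1\to L^\infty}\le M(t)$.
\end{prop}

\begin{prop}\label{p3.2}
There are $C,c>0$ such that for $0<t\le t_0$ and all $g\in L^1$ vanishing outside $K$,
\begin{align}
\|T_tg\|_\infty+\sqrt t\,\|DT_tg\|_\infty&\le CM(t/2)\|g\|_1,\label{3.3}\\
|T_tg|+|DT_tg|&\le Ce^{-c/t}\|g\|_1\quad\text{on }\{\varrho\ge\delta\}.\label{3.4}
\end{align}
\end{prop}

\begin{prop}\label{p3.3}
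Let $1\le Q<\infty$ and suppose that $v(h)\ge c_0h^Q$ for $h\le1$, with $c_0>0$. If
$f\in L^{Q,1}$ vanishes outside $K$, then $w=\int_0^{t_0}T_tf\,dt$ belongs to $\cF$,
solves $\Delta w=T_{t_0}f-f$ in $X$, and satisfies
$\|w\|_\infty+\|Dw\|_\infty\le C\|f\|_{L^{Q,1}}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $B=B(x_0,r)$ with $\overline{4B}\subset\Omega$. The constants below may depend on
the space and on $B$, but not on $u$ or $f$.

{\bf Part (i).} Let $\chi$ be given by Lemma \ref{l2.1}, equal to $1$ on
$\overline{2B}$ and supported in $3B$. By the Leibniz rule, applied first to
truncations of $u$, we have $\chi u\in D(A)$ and
\begin{equation}\label{3.5}
A(\chi u)=\chi f+g,\qquad g=2Du\cdot D\chi+uA\chi\in L^2.
\end{equation}
Consequently, with integrals converging in $\cF$,
$$\chi u=T_{t_0}(\chi u)-\int_0^{t_0}T_t(\chi f)\,dt-\int_0^{t_0}T_tg\,dt.$$
We estimate the first term by \eqref{3.3} with $K=\overline{3B}$. For the second,
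\eqref{2.3} gives $|DT_t(\chi f)|\le Ct^{-1/2}\|\chi f\|_\infty$. The function $g$
vanishes outside $\overline{3B}\setminus2B$, so on $B$ the third term is controlled by
\eqref{3.4} with this compact set and $\delta=r$. Bounding $\|Du\|_{L^2(3B)}$ by the
Caccioppoli inequality, we get
\begin{equation}\label{3.6}
\|u\|_{L^\infty(B)}+\|Du\|_{L^\infty(B)}
\le C\big(\|u\|_{L^2(4B)}+\|f\|_{L^\infty(4B)}\big).
\end{equation}
The equation was used only in $4B$. Multiplying $u$ by a Lipschitz cut-off and using
the Sobolev-to-Lipschitz property, we see that $u$ is Lipschitz on $\frac12B$.

{\bf Part (ii), (a) implies (b).} Take $K=\overline{4B}$ and $\delta$ so small that
$\overline U\subset\Omega$. Let $w$ be given by Proposition \ref{p3.3} for the function
$f\one_{4B}$. Then $\Delta(u+w)=T_{t_0}(f\one_{4B})$ in $4B$, and the right-hand side is
bounded by \eqref{3.3}. Applying \eqref{3.6} to $u+w$ gives
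$$\|u\|_{L^\infty(B)}+\|Du\|_{L^\infty(B)}
\le C\big(\|u\|_{L^2(4B)}+\|f\|_{L^{Q,1}(4B)}\big),$$
and (b) follows as before.

{\bf Part (ii), (b) implies (a).} Let $K\subset\Omega$ be compact, and choose
$\delta\le1$ with $\overline U\subset\Omega$. The pairs $(u,f)\in\cF\times L^{Q,1}(X)$
with $\Delta u=f$ in $X$ form a Banach space. By (b), the map
$(u,f)\mapsto u|_{\overline U}$ sends it into the Banach space of Lipschitz functions
on $\overline U$. The graph is closed because $\mu$ has full support. Hence
\begin{equation}\label{3.7}
N:=\|u\|_{L^\infty(U)}+\|Du\|_{L^\infty(U)}\le C\big(\|u\|_\cF+\|f\|_{L^{Q,1}}\big).
\end{equation}
Let $x\in K$, $0<r<\delta$, $V=V(r)=\mu(B(x,r))$ and $u=(1-A)^{-1}\one_{B(x,r)}$. Then
$0\le u\le1$ and $\|u\|_1\le V$, so $f=Au=u-\one_{B(x,r)}$ satisfies
$\|f\|_{L^{Q,1}}\le2QV^{1/Q}$. Also $\|u\|_\cF^2=\int_{B(x,r)}u\,d\mu\le NV$. Since
$V\le\mu(U)$, inequality \eqref{3.7} yields
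$$N\le C(V+V^{1/Q})\le C_1V^{1/Q},$$
with $C_1$ independent of $x$ and $r$. Testing the equation with
$\phi=\min\{1,(r+\ez-d(x,\cdot))_+/\ez\}$, where $0<\ez<\delta$, we find
$$V(r)=\int_Xu\phi\,d\mu+\cE(u,\phi)\le NV(r+\ez)+N\,\frac{V(r+\ez)-V(r)}\ez.$$
Thus the nondecreasing function $W=V^{1/Q}$ satisfies $QW'\ge C_1^{-1}-W$ almost
everywhere on $(0,\delta)$. For each $r<\delta$, either $W(r)\ge1/(2C_1)$, or
$W'\ge1/(2QC_1)$ almost everywhere on $(0,r)$. In both cases $W(r)\ge r/(2QC_1)$.
Radii between $\delta$ and $1$ are covered by monotonicity, and (a) follows.
\end{proof}

It remains to prove the three propositions.

\begin{proof}[Proof of Proposition \ref{p3.1}]
Let $g\in\cF\cap L^\infty$ vanish outside $U$, with $\|g\|_2=1$. Put
$\rho_s=T_s(g^2)$ and $\ell_s=\log(1+\rho_s)$, and let $0<t\le t_0$.

{\bf Step 1.} We claim that
\begin{equation}\label{3.8}
T_t\ell_t(x)\le\ell_{2t}(y)+\frac{\kappa\,d(x,y)^2}{4t}\quad\text{for all }x,y\in X.
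\end{equation}
Let $F_s=T_s\ell_{2t-s}$ for $0\le s\le t$. By \eqref{2.3} and \eqref{2.2}, the functions
$\ell_{2t-s}$ and $F_s$ are uniformly Lipschitz. They are also uniformly bounded and
depend continuously on $s$ in $\cF$. Hence $F$ is continuous on $[0,t]\times X$. For
$t\le r\le2t$ the chain rule gives $\ell_r\in D(A)$ and
$A\ell_r=\partial_r\ell_r-|D\ell_r|^2$. Therefore, with the derivative taken in $L^2$,
$$\partial_sF_s=-T_s(|D\ell_{2t-s}|^2)\le-\kappa^{-1}|DF_s|^2.$$
For $0\le s\le t-\ez$ let $G_s=\ez^{-1}\int_s^{s+\ez}F_r\,dr$. Then
$\partial_sG_s=(F_{s+\ez}-F_s)/\ez$ is bounded and jointly continuous, and Jensen's
inequality gives $|DG_s|^2\le-\kappa\,\partial_sG_s$. By \eqref{2.1},
$(\Lip G_s)^2\le-\kappa\,\partial_sG_s$ at every point. Let $\gamma:[0,t-\ez]\to X$ be a
geodesic from $y$ to $x$, with constant speed $\sigma=d(x,y)/(t-\ez)$. The function
$s\mapsto G_s(\gamma_s)$ is Lipschitz, and almost everywhere
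$$\frac d{ds}G_s(\gamma_s)\le(\partial_sG_s)(\gamma_s)+\sigma\Lip G_s(\gamma_s)
\le\frac{\kappa\sigma^2}4.$$
Integrating and letting $\ez\to0$ proves \eqref{3.8}.

Since $\|\rho_{2t}\|_1=1$, each ball $B(x,h)$ with $x\in U$ contains a point $y$ with
$\rho_{2t}(y)\le1/v(h)$. So
\begin{equation}\label{3.9}
\int_X\rho_t\ell_t\,d\mu=\int_Xg^2\,T_t\ell_t\,d\mu
\le\log\Big(1+\frac1{v(h)}\Big)+\frac{\kappa h^2}{4t}.
\end{equation}

{\bf Step 2.} Let $I(s)=\cE(\ell_s,\rho_s)=\int_X|D\ell_s|^2(1+\rho_s)\,d\mu$. By symmetry,
the Cauchy--Schwarz inequality and \eqref{2.2}, for $s\le t_0$,
$$I(s)=\cE(T_s\ell_s,g^2)\le2\Big(\int_X|DT_s\ell_s|^2g^2\,d\mu\Big)^{1/2}\cE(g)^{1/2}
\le2\big(\kappa I(s)\cE(g)\big)^{1/2}.$$
Hence $I(s)\le4\kappa\cE(g)$. The function $\Phi(r)=(1+r)\log(1+r)-r$ satisfies
$r\log r-r\le\Phi(r)\le r\log(1+r)$, and $\frac d{ds}\int_X\Phi(\rho_s)\,d\mu=-I(s)$.
Integrating over $(0,t)$ and using \eqref{3.9}, we obtain
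\begin{equation}\label{3.10}
\int_Xg^2\log g^2\,d\mu\le4\kappa t\,\cE(g)+\frac{\kappa h^2}{4t}+b,\qquad
b=1+\log\Big(1+\frac1{v(h)}\Big).
\end{equation}

{\bf Step 3.} We finish by a variant of the arguments of Nash and of Davies and Simon
\cite{ds}. Let $\psi\ge0$ be bounded and vanish outside $U$, with $\|\psi\|_1=1$. Put
$Y(t)=\log\|S_t\psi\|_2^2$ and $g=S_t\psi/\|S_t\psi\|_2$. Then $Y'(t)=-2\cE(g)$, and
Jensen's inequality gives $\int_Xg^2\log g^2\,d\mu\ge-2\log\|g\|_1\ge Y(t)$. By
\eqref{3.10} with $t/(4\kappa)$ in place of $t$,
$$Y\le-\frac t2Y'+\frac{\kappa^2h^2}t+b,\qquad\text{that is,}\qquad
(t^2Y)'\le2\kappa^2h^2+2bt.$$
As $Y$ is bounded near $0$, we get $Y(t)\le2\kappa^2h^2/t+b$. By positivity and duality,
$$\|S_t\|_{L^1\to L^\infty}\le\|S_{t/2}\|_{L^1\to L^2}^2\le\exp(b+4\kappa^2h^2/t).$$
Taking the infimum over $h$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.2}]
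We pass from $S_t$ to $T_t$ by the maximum principle; compare the probabilistic
localization in \cite{gk}. By linearity and approximation we may assume that $g\ge0$
is bounded and $\|g\|_1=1$. Write $S_tg=S_{t/2}(S_{t/2}g)$ and split $S_{t/2}g$ according
to whether $\varrho\le\delta/2$ or not. Proposition \ref{p3.1} gives
$$S_tg\le M(t/2)\Big(T_{t/2}\one_{\{\varrho\le\delta/2\}}
+\int_Kg\,T_{t/2}\one_{\{\varrho\ge\delta/2\}}\,d\mu\Big).$$
By Lemma \ref{l2.2} and \eqref{3.1}, it follows that
\begin{equation}\label{3.11}
S_tg\le C_2e^{-c/t}\quad\text{on }\{\varrho\ge\delta\},\qquad0<t\le t_0.
\end{equation}

Take $\chi$ from Lemma \ref{l2.1}, equal to $1$ on $\{\varrho\le2\delta\}$ and supported
in $U$, and let $\Lambda\ge1$ bound $|A\chi|$. Fix
$0<\tau\le\tau_0:=\min\{t_0,1/(2\Lambda)\}$ and put
$$z_t=T_tg-S_tg\ge0,\qquad m=\sup_{0<t\le\tau}\|z_t\|_\infty<\infty.$$
For $t\le\tau$, the function $\phi_t=(z_t-m(1-\chi+\Lambda t))_+$ belongs to $\cF$ and
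vanishes where $\chi=0$. So it is an admissible test function for both $T_tg$ and
$S_tg$, and
$$\frac12\frac d{dt}\|\phi_t\|_2^2=-\cE(z_t,\phi_t)-m\Lambda\int_X\phi_t\,d\mu
\le-\cE(z_t+m\chi,\phi_t)=-\cE(\phi_t)\le0.$$
Since $\|\phi_t\|_2\le\|z_t\|_2\to0$ as $t\to0$, we have $\phi_t=0$. Thus $z_t\le m/2$ on
$\{\varrho\le2\delta\}$, and by \eqref{3.11}
$$T_tg\le k:=C_2e^{-c/\tau}+m/2\quad\text{on }\{\delta\le\varrho\le2\delta\},
\qquad0<t\le\tau.$$
Hence $\psi_t=\one_{\{\varrho\ge\delta\}}(T_tg-k)_+$ is the product of $(T_tg-k)_+$ and the
Lipschitz function $\min\{1,(\varrho-\delta)_+/\delta\}$, so it belongs to $\cF$. It
tends to $0$ in $L^2$ as $t\to0$, and
$\frac12\frac d{dt}\|\psi_t\|_2^2=-\cE(\psi_t)\le0$. Therefore $T_tg\le k$ on all of
$\{\varrho\ge\delta\}$.

We have shown that $z_t\le k$ on $X$ for $t\le\tau$. So $m\le k$, which gives
$m\le k\le2C_2e^{-c/\tau}$. Taking $t=\tau$, we conclude that for $t\le\tau_0$,
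$$\|T_tg\|_\infty\le CM(t),\qquad T_tg\le Ce^{-c/t}\ \text{ on }\{\varrho\ge\delta\}.$$
Both bounds extend to $t\le t_0$ with a larger $C$, because $T_t$ contracts $L^\infty$.
Finally, by \eqref{2.3},
$$|DT_tg|^2\le\frac\kappa t\,T_{t/2}\big((T_{t/2}g)^2\big)
\le\frac\kappa t\,\|T_{t/2}g\|_\infty\,T_tg.$$
Together with \eqref{3.1}, this gives the gradient bounds in \eqref{3.3} and \eqref{3.4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p3.3}]
For bounded $f$ we have $w\in D(A)$, $Aw=T_{t_0}f-f$ and
$\|w\|_\cF^2\le3\|w\|_\infty\|f\|_1$. Bounded functions are dense in $L^{Q,1}(K)$, which
embeds in $L^1$. So it suffices to prove the estimate for bounded $f$.

{\bf Case $Q>1$.} Let $f^{**}(s)=s^{-1}\int_0^sf^*$. Truncate $f$ at height $f^*(s)$,
where $s=t^{Q/2}$. The truncation is bounded by $f^{**}(s)$, and the remainder has
$L^1$ norm at most $sf^{**}(s)$. We apply \eqref{2.3} to the first part, and
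\eqref{3.3} and \eqref{3.2} to the second, to obtain
\begin{equation}\label{3.12}
\|T_tf\|_\infty+\sqrt t\,\|DT_tf\|_\infty\le Cf^{**}(t^{Q/2}).
\end{equation}
The estimate follows, since by Fubini's theorem
$$\int_0^\infty f^{**}(t^{Q/2})\,\frac{dt}{\sqrt t}
=\frac2Q\int_0^\infty s^{1/Q-1}f^{**}(s)\,ds=\frac2{Q-1}\|f\|_{L^{Q,1}}.$$

{\bf Case $Q=1$.} By \eqref{3.3} and \eqref{3.2}, $\|w\|_\infty\le C\|f\|_1$. By
\eqref{2.3}, $L=\|Dw\|_\infty$ is finite, and by \eqref{3.4}, $|Dw|\le C_3\|f\|_1$ on
$\{\varrho\ge\delta\}$. Suppose that $L>2C_3\|f\|_1$. Then $|Dw|>L/2$ on some compact set
$E\subset U$ of positive measure. Given $x\in E$ and $r\le1$, let $\theta$ be the
primitive of the indicator of $(w(x)-Lr,w(x)+Lr)$ with $\theta(0)=0$. Since $w$ is
$L$-Lipschitz and $|\theta|\le2Lr$,
$$\frac{L^2}4\,\mu(E\cap B(x,r))\le\cE(w,\theta(w))=-\int_X\theta(w)Aw\,d\mu
\le4Lr\|f\|_1.$$
Let $x_1,\dots,x_j$ be a maximal $r$-separated subset of $E$. The balls $B(x_i,r/2)$
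are disjoint and lie in the $r$-neighborhood of $E$, so $jc_0r/2\le2\mu(E)$ for small
$r$. The balls $B(x_i,r)$ cover $E$, so $\mu(E)\le16jr\|f\|_1/L$. Hence
$L\le64\|f\|_1/c_0$.
\end{proof}

\begin{rem}
Condition \eqref{1.2} entered only through Proposition \ref{p2.1}, whose proof does not
use the Sobolev-to-Lipschitz property. That property cannot be omitted. Indeed,
suppose that Theorem \ref{t1}(i) holds for $\Omega=X$, and let $g\in\cF$ and $|Dg|$ be
bounded. The functions $\ez^{-1}\int_0^\ez T_sg\,ds$ have bounded Laplacian, so they are
continuous. By \eqref{2.2} they are $\sqrt\kappa\|Dg\|_\infty$-Lipschitz, and hence so is
a version of $g$. Truncation removes the restriction that $g$ be bounded.
\end{rem}

\section{Some applications}

\subsection{Operators with continuous coefficients}

We prove Theorem \ref{t2}. Fix $x$ and $t$, and change variables by
$y\mapsto x+\sqrt t\,a(x)^{1/2}y$. Since $\omega(sr)\le\max\{1,s\}\omega(r)$, we are
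reduced to the case $x=0$, $t=1$ and
\begin{equation}\label{4.1}
\lambda^{-2}I\le a\le\lambda^2I,\qquad\|a(y)-I\|\le\eta(1+|y|),
\end{equation}
where $\eta$ is $\lambda^{3/2}$ times the original value of $\omega(\sqrt t)$. We may
assume that $\eta>0$, as otherwise the claim is the Gaussian Poincar\'e inequality.
Constants in this subsection depend only on $n$, $\lambda$ and the indicated parameters.

Let $p(s,y,z)$ be the heat kernel, $u(s,z)=p(s,0,z)$ and $p(z)=u(1,z)$. Let
$G_s(z)=(4\pi s)^{-n/2}e^{-|z|^2/4s}$ and $G=G_1$. Let $(Y_s,\mathbb P_y)$ be the
associated diffusion and $\tau_r$ its exit time from $B(y,r)$. Besides the Caccioppoli
inequality and the interior H\"older estimate for parabolic equations, we use the
following classical bounds of Aronson \cite{ar}, Moser \cite{mo} and Stroock \cite{str}:
\begin{gather}
C^{-1}s^{-n/2}e^{-C|y-z|^2/s}\le p(s,y,z)\le Cs^{-n/2}e^{-|y-z|^2/Cs},\label{4.2}\\
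u(s,z)\le\Big(\frac{s'}s\Big)^C\exp\Big(C+\frac{C|z-z'|^2}{s'-s}\Big)u(s',z'),
\qquad0<s<s',\label{4.3}\\
\mathbb P_y(\tau_r\le s)\le Ce^{-r^2/Cs}.\label{4.4}
\end{gather}

\begin{lem}\label{l4.1}
There are $C_4>0$ and $\gamma\in(0,1/8)$ such that
$|p(y)-G(y)|\le C_4\eta e^{-2\gamma|y|^2}$ on $\rn$.
\end{lem}

\begin{proof}
Let $v(s,z)=p(1-s,y,z)$. The function $s\mapsto\int v(s,z)G_s(z)\,dz$ has the limits
$p(y)$ at $0$ and $G(y)$ at $1$, and its derivative is
$\int(a-I)\nabla v\cdot\nabla G_s\,dz$. Hence
$$|p(y)-G(y)|\le\eta\int_0^1\!\!\int_\rn(1+|z|)\,|\nabla v|\,|\nabla G_s|\,dz\,ds.$$
Divide $(0,1)$ into the intervals $[2^{-j-1},2^{-j}]$ and $[1-2^{-j},1-2^{-j-1}]$,
$j\ge1$. For each such interval, of length $r^2$, divide the corresponding slab into
boxes $P$ over cubes of side $r$. Let $P^*$ be the concentric box with sides $3/2$ times
as long. For every $(s,z)\in P$, the number $r^2$ is comparable to $s(1-s)$. The
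Caccioppoli inequality, \eqref{4.2} and, when $s\le1/2$, the H\"older estimate at unit
scale give
$$\frac1{|P|}\int_P|\nabla v|\le\frac Cr\osc_{P^*}v
\le\frac{Cs^{\alpha/2}}{\sqrt{s(1-s)}}\,G_{b(1-s)}(y-z)$$
for some constants $\alpha>0$ and $b>1$. If $b$ is large enough, the supremum of
$(1+|z'|)|\nabla G_{s'}(z')|$ over $(s',z')\in P$ is at most $Cs^{-1/2}G_{bs}(z)$.
Summing over the boxes, we get
$$|p(y)-G(y)|\le C\eta\int_0^1s^{\alpha/2-1}(1-s)^{-1/2}\,(G_{b(1-s)}*G_{bs})(y)\,ds
\le C\eta\,G_b(y),$$
which is the assertion with $\gamma=1/(8b)$.
\end{proof}

Far from the origin Lemma \ref{l4.1} does not control the ratio $p/G$, and we need a
different argument. Weighted inequalities for heat kernel measures are derived in
\cite[Section 4.5]{by} from a Li--Yau inequality. We cannot use one here, since $p$ need
not be Lipschitz.

\begin{lem}\label{l4.2}
For each $\theta>0$ there is $R=R(n,\lambda,\theta)$ such that
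$\int g^2p\,dy\le\theta\int|\nabla g|^2p\,dy$ for every bounded Lipschitz function $g$
vanishing on $B(0,R)$.
\end{lem}

\begin{proof}
{\bf Step 1.} We show that for each $s\in(0,1)$,
\begin{equation}\label{4.5}
u(s,y)/p(y)\to0\quad\text{as }|y|\to\infty,\text{ uniformly in }a.
\end{equation}
By \eqref{4.2}, there is $s_1\in(0,1/2)$ such that this holds for $s\le s_1$. Let
$\ez>0$, $s_1\le s\le1-\ez$ and $0<\sigma\le s_1/2$. By \eqref{4.3},
$u(s-\sigma,z)\le Ce^{C|z-y|^2/\ez}p(y)$ for all $z$, and
$u(s-\sigma,z)\le C_{L,\sigma}u(s-\sigma/2,y)$ if $|z-y|\le L$. Since
$u(s,y)=\int p(\sigma,y,z)u(s-\sigma,z)\,dz$,
$$\frac{u(s,y)}{p(y)}\le C_{L,\sigma}\frac{u(s-\sigma/2,y)}{p(y)}
+C\int_{|z-y|>L}p(\sigma,y,z)e^{C|z-y|^2/\ez}\,dz.$$
By \eqref{4.2}, we can fix $\sigma=\sigma(\ez)$ so that the last integral tends to $0$
uniformly as $L\to\infty$. Then \eqref{4.5} at $s-\sigma/2$ implies \eqref{4.5} at $s$.
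Finitely many steps give \eqref{4.5} for $s\le1-\ez$, and $\ez$ is arbitrary.

{\bf Step 2.} We claim that there are constants $c_1,\beta,\nu\in(0,1)$ with the following
property. Given $M\ge1$ and $\ez\in(0,1/4)$, there are $\delta=\delta(M)>0$ and
$R=R(M,\ez)$ such that each $y$ with $|y|\ge R$ admits a radius $r\in(0,M\sqrt\ez)$ and a
ball $B'\subset B(y,2r)$ of radius $\nu r$ with
\begin{equation}\label{4.6}
p\ge\delta p(y)\ \text{ on }B(y,2r),\qquad
p\ge\Lambda p(y)\ \text{ on }B',\qquad\Lambda:=c_1e^{\beta M^2/2}.
\end{equation}

For times in $[1/2,1]$, the factor in \eqref{4.3} is at most
$\exp(C_5(1+|z-z'|^2/(s'-s)))$. Put $N=2e^{C_5(1+M^2)}$. By \eqref{4.5} and continuity,
if $|y|\ge R(M,\ez)$ there is $\rho\in(0,\sqrt\ez)$ with $u(1-\rho^2,y)=p(y)/N$. Let
$r=M\rho$. Then \eqref{4.3} gives the first inequality in \eqref{4.6}, and also
$u(1-2\rho^2,z)\le p(y)/2$ for $|z-y|\le r$.

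Under $\mathbb P_y$, the process $u(1-s,Y_s)$, $0\le s\le1/2$, is a bounded continuous
martingale. Stopping it at $\min\{\tau_r,2\rho^2\}$, we obtain
$$\mathbb E_y\big[u(1-\tau_r,Y_{\tau_r});\ \tau_r<2\rho^2\big]\ge p(y)/2.$$
By \eqref{4.4}, $\mathbb E_y\exp(2\beta r^2/\tau_r)\le C$ for a small constant $\beta$.
Hence there are $\tau\in(0,2\rho^2)$ and $z$ with $|z-y|=r$ such that
$u(1-\tau,z)\ge ce^{2\beta r^2/\tau}p(y)$. Choose $\nu$ with $C_5\nu^2\le\beta$. On
$B'=B(z,\nu r)$, inequality \eqref{4.3} gives
$$p\ge ce^{-C_5}e^{\beta r^2/\tau}p(y)\ge c_1e^{\beta M^2/2}p(y).$$
This proves the claim.

{\bf Step 3.} Assume that $\Lambda\ge2$. For $k\in\mathbb Z$ the set
$E_k=\{|y|\ge R,\ \Lambda^k\le p<\Lambda^{k+1}\}$ is bounded. By the Besicovitch theorem, it
is covered by balls $B_i=B(y_i,2r_i)$ from Step 2, with $y_i\in E_k$ and with overlap
bounded in terms of $n$. The Euclidean Poincar\'e inequality gives
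$\int_{B_i}g^2\le C\int_{B_i'}g^2+Cr_i^2\int_{B_i}|\nabla g|^2$. Since $g=0$ on $B(0,R)$,
\eqref{4.6} yields
$$\int_{E_k}g^2\le C_6\sum_{j>k}\int_{E_j}g^2
+C_6M^2\ez\int_{\{p\ge\delta\Lambda^k\}}|\nabla g|^2,$$
where $C_6$ does not depend on $M$ or $\ez$. Let $S=\sum_k\Lambda^k\int_{E_k}g^2$, so that
$S\le\int g^2p\le\Lambda S$ and $S<\infty$. Multiplying by $\Lambda^k$ and summing, we get
$$S\le\frac{C_6}{\Lambda-1}\,S+\frac{2C_6M^2\ez}\delta\int|\nabla g|^2p.$$
First fix $M$ so that $\Lambda\ge2C_6+2$, and then $\ez$ so that
$4C_6\Lambda M^2\ez\le\theta\delta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $\theta=1/(8\lambda^2)$. Throughout, $\eta$ is small in terms of $n$ and $\lambda$.
We split $p$ into a uniformly log-concave part $q$ and a remainder $m$, by setting
$$H(y)=2C_4\eta e^{-\gamma|y|^2},\qquad q=(G-H)_+,\qquad m=p-q,\qquad W=\min\{G,H\}.$$
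The set $\{q>0\}$ is a ball $B(0,\rho)$, and $\rho\to\infty$ as $\eta\to0$. Let
$B=B(0,\rho+1)$. For $\rho\le|y|\le\rho+1$ we have
$G/H\ge e^{-(2\rho+1)/4}\ge e^{-\gamma\rho^2}$. Since $m-W=p-G$, and
$|p-G|\le\frac12He^{-\gamma|y|^2}$ by Lemma \ref{l4.1}, it follows that
\begin{equation}\label{4.7}
\tfrac12W\le m\le\tfrac32W\ \text{ on }B,\qquad m=p\ \text{ outside }B(0,\rho).
\end{equation}

By density, and after subtracting a constant, it suffices to consider a bounded
Lipschitz function $g$ with $\int gq=0$. The function $H/G$ is convex, so
$-\log q=-\log G-\log(1-H/G)$ has Hessian at least $\frac12I$ on $B(0,\rho)$. The
Brascamp--Lieb inequality \cite{bl} gives
\begin{equation}\label{4.8}
\int g^2q\le2\int|\nabla g|^2q.
\end{equation}

We turn to $m$. We have $\dv(yW)\le(n-2\gamma|y|^2)W$ and $\int_B\dv(g^2yW)\ge0$. Using
$2|g||y||\nabla g|\le\gamma|y|^2g^2+\gamma^{-1}|\nabla g|^2$, we deduce that
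$$\gamma\int_B(\gamma|y|^2-n)g^2W\le\int_B|\nabla g|^2W.$$
Outside a fixed ball, $\theta\gamma(\gamma|y|^2-n)\ge1$. Inside that ball, $W\le C\eta q$.
With \eqref{4.7} this gives
$$\int_Bg^2m\le3\theta\int|\nabla g|^2m+C\eta\int g^2q.$$
Since $\rho\ge R$, Lemma \ref{l4.2} applies to $g\min\{1,(|y|-\rho)_+\}$ and gives
$$\int_{\rn\setminus B}g^2m\le2\theta\int|\nabla g|^2m+2\theta\int_Bg^2m.$$
Combining the last two inequalities with \eqref{4.8}, we obtain
\begin{equation}\label{4.9}
\int g^2p\le2(1+C\eta)\int|\nabla g|^2q+11\theta\int|\nabla g|^2m,
\end{equation}
where we may assume that $C\eta\le1$.

Let $\Gamma=a\nabla g\cdot\nabla g$. By \eqref{4.1}, $|\nabla g|^2\le\lambda^2\Gamma$ and
$|\nabla g|^2\le(1+\lambda^2\eta(1+|y|))\Gamma$. Outside a fixed ball,
$\eta(1+|y|)G\le\theta H/2$. Since $m\ge H/2$ where $q>0$, we have
$\eta(1+|y|)q\le\theta m+C\eta q$ on $\rn$. Inserting these bounds in \eqref{4.9} gives
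$$\int g^2p\le2(1+C\eta)\int\Gamma q+15\lambda^2\theta\int\Gamma m
\le2(1+C\eta)\int\Gamma p.$$
The variance of $g$ with respect to $p\,dy$ is at most $\int g^2p$, so the theorem is
proved.
\end{proof}

\subsection{Sharpness}

The coefficients below are of the type used by Jin, Maz'ya and Van Schaftingen
\cite{jmv}. What Theorem \ref{t2} adds is that they satisfy \eqref{1.2}.

\begin{proof}[Proof of Theorem \ref{t3}]
Let $0<\ez\le1/6$, $\omega_1=\ez\min\{\omega,1\}$ and $k(r)=\int_0^1\omega_1(rs)\,ds$. Then
$\omega_1/2\le k\le\omega_1$ and $rk'=\omega_1-k$. With $r=|x|$, define
$$b=\frac{k^2-\omega_1}{n-1}-k,\qquad
a(x)=I+b(r)\Big(I-\frac{x\otimes x}{r^2}\Big),\qquad a(0)=I.$$
We have $b(0)=0$ and $|b(r)-b(r')|\le3\omega_1(|r-r'|)$, so $\frac12I\le a\le2I$. The
projections $x\otimes x/|x|^2$ at two nonzero points $x,x'$ differ in norm by at most
$4\min\{1,|x-x'|/r\}$, and $\omega_1(r)\min\{1,h/r\}\le\omega_1(h)$ by concavity. Hence
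$\|a(x)-a(x')\|\le15\,\omega_1(|x-x'|)$. For small $\ez$, Theorem \ref{t2} gives
\eqref{1.2} for all $t>0$.

Let $\varphi(r)=r\exp(\int_r^1k(s)\,ds/s)$ and $u(x)=\varphi(r)x_1/r$. Then
$r\varphi'=(1-k)\varphi$ and $r^2\varphi''=(k^2-\omega_1)\varphi$, so
$$r^2\varphi''+(n-1)r\varphi'-(n-1)(1+b)\varphi=0.$$
In polar coordinates this says that $\dv(a\nabla u)=0$ weakly in $\rn\setminus\{0\}$.
Near the origin $|\nabla u|\le Cr^{-\ez}$. Thus $u\in W^{1,2}_\loc(\rn)$, and cutting off a
smooth test function on $B(0,h)$ produces an error $O(h^{n-1-\ez})$. So $u$ is harmonic
in $\rn$. Since $k\ge\omega_1/2$ and $\omega$ is not Dini, $\varphi(r)/r\to\infty$ as
$r\to0$, and $u$ is not Lipschitz near $0$.
\end{proof}

\begin{rem}\label{r4.1}
(i) The space $L^{Q,1}$ in Theorem \ref{t1} cannot be replaced by $L^{Q,q}$ with $q>1$.
Near the origin of $\rn$, $n\ge2$, the function $u=x_1\log\log(1/|x|)$ is not Lipschitz,
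while $|\Delta u|\le C/(|x|\log(1/|x|))\in L^{n,q}$.

(ii) The Dini form of \eqref{1.2} is strictly weaker than \eqref{1.1}. On $\mathbb R$, let
$\sigma=1+\min\{|x|^{3/2},1\}$. By Theorem \ref{t2}, the operator $(\sigma^2u')'$
satisfies \eqref{1.2} with $\omega(r)=Cr$. Its Bakry--\'Emery curvature $-\sigma\sigma''$
tends to $-\infty$ as $x\to0$, so \eqref{1.1} fails.

(iii) The hypotheses of Theorem \ref{t1} together with (a) do not imply local doubling.
On $[0,1]$ let $d\mu=e^{-V}dx$, where $V(x)=\sum_{j\ge1}j(1-x/r_j)_+$ and
$r_j=e^{-j^2}$. As $V$ is convex, \eqref{1.2} holds with $\omega=0$. As
$V(x)\le\log(1/x)$, condition (a) holds with $Q=2$. However,
$\mu([0,r_j])\ge e^{j/2}\mu([0,r_j/2])$.
\end{rem}

\subsection{Lebesgue points of the gradient}

In $\rn$, data in $L^{n,1}$ give $C^1$ solutions. In metric spaces $|Du|$ may be
discontinuous even for harmonic functions \cite{dn}, but the following substitute holds.
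For $\mathrm{RCD}(K,N)$ spaces and Lipschitz $f$ it is known; see \cite[Section 5]{hn}
and the references there.

\begin{cor}
In addition to the assumptions of Theorem \ref{t1}, suppose that $\mu$ is doubling,
that a $2$-Poincar\'e inequality holds, and that {\rm(a)} holds with $Q>1$. Let
$\Delta u=f$ in $\Omega$ with $f\in L^{Q,1}_\loc(\Omega)$. Then for every $x\in\Omega$,
with $\ell=\lim_{r\to0}\|Du\|_{L^\infty(B(x,r))}$,
$$\lim_{r\to0}\frac1{\mu(B(x,r))}\int_{B(x,r)}\big||Du|-\ell\big|^2\,d\mu=0.$$
\end{cor}

\begin{proof}
Let $w=\chi u$, where $\chi$ is given by Lemma \ref{l2.1}, equals $1$ near $x$ and is
supported in $\Omega$. By Theorem \ref{t1} and the computation in \eqref{3.5}, $w$ is
Lipschitz and $\Delta w=f_1$ for some $f_1\in L^{Q,1}$ with compact support in $\Omega$.
We have $T_tw-w=\int_0^tT_sf_1\,ds$, and the proof of \eqref{3.12} applies to $f_1$.
Hence $\ez(t):=\|D(T_tw-w)\|_\infty\to0$ as $t\to0$. By \eqref{2.2},
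$$|Dw|\le\big(\kappa(t)T_t(|Dw|^2)\big)^{1/2}+\ez(t).$$
The right-hand side is continuous on $X$ and $\kappa(t)\to1$, so
$\ell^2\le\liminf_{t\to0}T_t(|Dw|^2)(x)$. On the other hand,
$T_t((|Dw|^2-\ell^2)_+)(x)\to0$ by Lemma \ref{l2.2} and the definition of $\ell$.
Therefore
$$\int_X\big||Dw|^2(y)-\ell^2\big|\,p(t,x,y)\,d\mu(y)\to0,$$
where $p$ is the heat kernel. By Sturm \cite{stu}, $p(t,x,y)\ge c/\mu(B(x,\sqrt t))$ for
$y\in B(x,\sqrt t)$. Since $||Dw|-\ell|^2\le||Dw|^2-\ell^2|$, the corollary follows.
\end{proof}

\end{document}
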